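\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\mult}{mult}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nn}{\mathbf{n}}

\title{Dual Grothendieck polynomials and rotated skew shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the dual stable Grothendieck polynomial of a connected skew shape $D$ determines the intersection of $D$ with its $180^\circ$ rotation $D^*$. Only the terms of degree at most two in the complete homogeneous functions are needed. When $D\cap D^*$ is connected, we classify all shapes for which these terms are the same, and we show that $D\cup D^*$ is determined as well. As applications, we recover the union of two partitions from the product of their Schubert classes in the $K$-theory of a Grassmannian, provided that the skew shape between them is connected and spans the rectangle, and we show that no nontrivial skew Schur equality $s_{\alpha\circ E}=s_{\beta\circ E}$ with ribbons $\alpha,\beta$ lifts to $K$-theory.
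\end{abstract}

\maketitle

\section{Introduction}

One of the main uses of the Hamel--Goulden formulas \cite{hg} is to find different skew shapes with the same Schur function. Such equalities were classified for ribbons by Billera, Thomas and van Willigenburg \cite{btw}. General constructions were given by Reiner, Shaw and van Willigenburg \cite{rsw} and by McNamara and van Willigenburg \cite{mw}, who also conjectured a complete list. Adilzhan and Yeliussizov \cite{ay25} extended the Hamel--Goulden formulas to dual stable Grothendieck polynomials and proposed to study the same problem for them.

In this paper, we show that a large part of a connected skew shape $D$ can be {\it reconstructed} from its dual stable Grothendieck polynomial $g_D$. Since $g_D$ does not change when $D$ is replaced by its $180^\circ$ rotation $D^*$, the natural objects to look for are $D\cap D^*$ and $D\cup D^*$. We prove that $g_D$ always determines the intersection, and that it determines the union whenever the intersection is connected. The first statement is false for Schur functions, and the second is false without the connectedness assumption.

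The polynomials $g_D$ were introduced by Lam and Pylyavskyy \cite{lp}. Their coincidences were first studied by Alwaise et al.\ \cite{alwaise}, who showed that $g_D$ distinguishes ribbons up to rotation. For general shapes they obtained necessary conditions on the numbers of bottleneck edges, that is, of places where two consecutive rows share only one column. In the other direction, Abney-McPeek, An and Ng \cite{aan} proved the Stembridge equality $g_{\delta/\mu}=g_{\delta/\mu'}$ for staircases $\delta$; see also \cite{hmpsw}. Our conditions locate whole boundary paths, and they apply equally to the thin and the thick parts of a shape.

The key step is to grade $g_D$ by giving {\it every} complete homogeneous function $h_i$ degree one. A skew Schur function has no terms of degree below the Frobenius rank of its shape. In contrast, $g_D$ has a nonzero linear term for every connected $D$. We express its quadratic term through a projection on a space of rational functions, and we read the shape from the poles and the matrix entries of this projection.

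Our results fall short of a complete classification of the equalities $g_D=g_E$. The cases that remain are described in \textsection\,\ref{sec:concl}.

\subsection{Structure of the paper}
\begin{itemize}
\item In \textsection\,\ref{sec:prelim} we fix notation and recall the Jacobi--Trudi formula for $g_D$.
\item In \textsection\,\ref{sec:main} we state the reconstruction theorems.
\item In \textsection\,\ref{sec:proofs} we prove them.
\item In \textsection\,\ref{sec:special} we apply them to thick shapes, to ribbon compositions and to products of Schubert classes.
\item In \textsection\,\ref{sec:concl} we discuss what is left open.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Cells and paths}
A {\it cell} is a point $P=(u,v)\in\mathbb Z^2$. We write $|P|=u+v$ and $\row(P)=v$, and we put
\[
O=(0,0),\qquad \ee=(1,0),\qquad \nn=(0,1),\qquad P^+=P+\ee+\nn .
\]
Cells are ordered coordinatewise, and $[P,Q]=\{X: P\le X\le Q\}$. A {\it path} is a finite sequence of cells with steps $\ee$ and $\nn$. A single cell is a path.

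\subsection{Shapes}
Skew shapes are drawn in English notation and considered up to translation. {\it Connected} means nonempty and edgewise connected. We number the columns of a connected shape $D$ by $0,\dots,p$ from left to right, and its rows by $0,\dots,q$ {\it from bottom to top}. Thus $D\subseteq[O,N]$, where $N=(p,q)$, and $D$ contains $O$ and $N$. We call $N$ the {\it type} of $D$.

Row $v$ of $D$ consists of the cells $(u,v)$ with $l_D(v)\le u\le r_D(v)$. The functions $l_D,r_D$ are weakly increasing, and $l_D(v)\le r_D(v-1)$ for $v\ge1$. The {\it rotation} of $D$ is $D^*=\{N-P:P\in D\}$, so that $r_D(v)=p-l_{D^*}(q-v)$. We put
\[
L_D(v)=\max\bigl(l_D(v),l_{D^*}(v)\bigr).
\]
This function determines the {\it overlap}
\begin{equation}\label{eq:overlap}
D\cap D^*=\{(u,v): 0\le v\le q,\ L_D(v)\le u\le p-L_D(q-v)\}.
\end{equation}

Every cell $P\ne O$ of $D$ is of exactly one of the following kinds:
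\begin{itemize}
\item a {\it row head}, if $P-\ee\notin D$;
\item a {\it column head}, if $P-\nn\notin D$;
\item an {\it inner cell}, if $P-\ee\in D$ and $P-\nn\in D$.
\end{itemize}
There are $q$ row heads and $p$ column heads. The set $D^\circ\subseteq[O^+,N]$ of inner cells consists of the top right cells of the $2\times2$ squares in $D$. It is itself a skew shape. We have $(D^*)^\circ=(D^\circ)^\dagger$, where $X^\dagger=N^+-X$.

\subsection{Dual stable Grothendieck polynomials}
The symmetric function $g_D$ is the sum of $\prod_i x_i^{c_i(T)}$ over all reverse plane partitions $T$ of shape $D$, where $c_i(T)$ is the number of columns of $T$ containing $i$ \cite{lp}. Its component of top degree in the variables $x_i$ is the Schur function $s_D$. It is multiplicative over connected components, and $g_{D^*}=g_D$ \cite[\textsection\,2]{alwaise}.

Let $H(t)=1+h_1t+h_2t^2+\cdots$. We use the Jacobi--Trudi formula
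\begin{equation}\label{eq:jt}
g_{\lambda/\mu}=\det\Bigl[\,[t^{\lambda_i-\mu_j-i+j}]\,H(t)(1-t)^{j-i}\Bigr]_{1\le i,j\le \ell(\lambda)},
\end{equation}
see \cite{ay22}, or \cite[\textsection\,8]{ay25} with $\boldsymbol\alpha=0$ and $\boldsymbol\beta=(1,1,\dots)$.

\begin{definition}[Quadratic truncation]
Write $g_D$ as a polynomial in $h_1,h_2,\dots$. We denote by $g_D^{(2)}$ the sum of its terms with at most two factors $h_i$.
\end{definition}

The $h_i$ are algebraically independent, so $g_D=g_E$ implies $g_D^{(2)}=g_E^{(2)}$.

\section{Reconstruction theorems}\label{sec:main}

\subsection{The overlap}
Our first result holds for all connected shapes.

\begin{theorem}[Reconstruction of the overlap]\label{thm:overlap}
Let $D$ be a connected skew shape, and let $E$ be any skew shape with $g_D^{(2)}=g_E^{(2)}$. Then $E$ is connected, it has the same type as $D$, and $L_D=L_E$. In particular,
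\[
D\cap D^*=E\cap E^*.
\]
More generally, suppose that $\sum_i c_i\,g^{(2)}_{D_i}=\sum_j c'_j\,g^{(2)}_{E_j}$, where the sums are finite and nonempty, the coefficients are positive, and all shapes are connected and of one type. Then $\max_i L_{D_i}=\max_j L_{E_j}$.
\end{theorem}

\begin{example}\label{ex:schur}
The ribbons $D,E$ with row lengths $(1,2,1,3,2)$ and $(1,3,2,1,2)$, read from the bottom, have the same Schur function \cite{btw}. Here $L_D=(0,1,3,3,4)$ and $L_E=(0,1,2,3,4)$, and the cell $(2,2)$ lies in $E\cap E^*$ but not in $D\cap D^*$. So $s_D$ does not determine the overlap.
\end{example}

\subsection{Paths of inner cells}
Next we recover information outside the overlap. For a path $\omega$, let $\mult_D(\omega)\in\{0,1,2\}$ count how many of the two inclusions $\omega\subseteq D^\circ$ and $\omega\subseteq(D^*)^\circ$ hold.

\begin{theorem}[Reconstruction of path multiplicities]\label{thm:paths}
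Let $D,E$ be connected shapes with $g_D^{(2)}=g_E^{(2)}$. Suppose that $D\cap D^*$ contains a path from $P$ to $Q$. Then $\mult_D(\omega)=\mult_E(\omega)$ for every path $\omega$ in the rectangle $[P^+,Q]$.
\end{theorem}

When the overlap is connected, this gives a complete classification of the quadratic truncations.

\begin{definition}[Exclusive cells and their classes]
A cell is {\it exclusive} if it lies in exactly one of $D^\circ$ and $(D^*)^\circ$. Two exclusive cells are {\it linked} if they are the ends of a path whose other cells all lie in $D^\circ\cap(D^*)^\circ$. In particular, adjacent exclusive cells are linked. The {\it classes} of $D$ are the classes of the equivalence relation on exclusive cells generated by the links and by $X\sim X^\dagger$. We denote their number by $c(D)$.
\end{definition}

\begin{theorem}[Classification for connected overlaps]\label{thm:class}
Let $D$ be a connected shape such that $D\cap D^*$ is connected. For every union $K$ of classes of $D$ there is a unique connected shape $D_K$ of the same type such that
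\[
D_K\supseteq D\cap D^*\qquad\text{and}\qquad D_K^\circ=D^\circ\,\triangle\,K .
\]
A skew shape $E$ satisfies $g_E^{(2)}=g_D^{(2)}$ if and only if it is one of these $2^{c(D)}$ shapes. For all of them,
\[
E\cup E^*=D\cup D^*.
\]
In particular, if $c(D)\le1$, then $g_E=g_D$ holds only for $E=D$ and $E=D^*$.
\end{theorem}

\begin{example}\label{ex:stair}
Let $\delta=(4,3,2,1)$, $D=\delta/(2)$ and $E=\delta/(1,1)$. Then $g_D=g_E$ by \cite{aan}. Both overlaps consist of the four cells $(i,i)$, which meet only at corners. The cell $(0,2)$ lies in $D\cup D^*$ but not in $E\cup E^*$. So the connectedness assumption in Theorem~\ref{thm:class} cannot be dropped.
\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Summary of proofs}
In \textsection\,\ref{sub:proj} we attach a rational function to each cell, and a projection $\Pi_D$ to each connected shape. In \textsection\,\ref{sub:quad} we show that $g_D^{(2)}$ carries exactly the same information as the type of $D$ together with the operator $\Pi_D+\Pi_{D^*}$. In \textsection\,\ref{sub:poles} we obtain Theorem~\ref{thm:overlap} from the poles of the values of this operator. In \textsection\,\ref{sub:paths} we interpret its matrix entries as numbers of paths, and we prove Theorem~\ref{thm:paths} by showing that no cancellation can occur in a minimal rectangle. Theorem~\ref{thm:class} is deduced in \textsection\,\ref{sub:class}.

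\subsection{Cell functions and projections}\label{sub:proj}
To a cell $P=(u,v)\in\mathbb Z^2$ we attach the function
\[
m_P=z^{-u}(z-1)^{-v}=t^{u+v}(1-t)^{-v},\qquad t=1/z .
\]
Since $z-(z-1)=1$, we have
\begin{equation}\label{eq:pascal}
m_P=m_{P-\ee}-m_{P-\nn}.
\end{equation}
For a Laurent series $\phi$ in $t$, let $\res\phi$ be its coefficient of $t^1$. Then
\begin{equation}\label{eq:res}
\res m_P=0\qquad\text{if $P\le O$ or $|P|\ge2$}.
\end{equation}
Indeed, $m_P$ is a polynomial in $z$ in the first case, and it is divisible by $t^2$ in the second.

Fix a type $N=(p,q)$ and put
\[
\langle\phi\rangle=\res(\phi/m_N)=[t^{p+q+1}]\,\phi\,(1-t)^q .
\]
For $Q\ge O$, let $V_Q$ be the space of functions $f(z)\,m_Q$, where $f$ is a real polynomial of degree less than $|Q|$. It contains $m_P$ for all $P\in[O,Q]$ with $P\ne O$. Along any path from $O$ to $Q$, the functions $m_P$ with $P\ne O$ have orders $1,\dots,|Q|$ in $t$. So they form a basis of $V_Q$.

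Put $V=V_N$. By \eqref{eq:res}, we have $\langle1\rangle=0$ and $\langle\phi\rangle=0$ for $\phi\in V$. The symmetric form $\langle\phi\psi\rangle$ on $V$ is nondegenerate, because in a basis as above its matrix is antitriangular with ones on the antidiagonal.

For a connected shape $D$ of type $N$, let $A_D$ be spanned by the functions of its row heads, and $B_D$ by the functions of its column heads.

\begin{lemma}\label{lem:sum}
For $Q\in D$, the space $V_Q$ is spanned by the functions $m_P$ of the row and column heads $P\le Q$. Moreover, $V=A_D\oplus B_D$.
\end{lemma}

\begin{proof}
Every cell of $D$ other than $O$ has a left or a lower neighbor in $D$. Hence $D$ contains a path from $O$ to $Q$, and this path gives a basis of $V_Q$. Applying \eqref{eq:pascal} repeatedly at inner cells expresses this basis through heads $P\le Q$. The cell $O$ never appears, since it is not adjacent to an inner cell. For $Q=N$, the number of heads is $p+q=\dim V$.
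\end{proof}

\begin{definition}
Let $\Pi_D:V\to V$ be the projection onto $A_D$ along $B_D$, and put $\Sigma_D=\Pi_D+\Pi_{D^*}$.
\end{definition}

\begin{lemma}\label{lem:adj}
We have $A_D\perp B_{D^*}$ and $B_D\perp A_{D^*}$. The adjoint of $\Pi_D$ is $\Pi_{D^*}$.
\end{lemma}

\begin{proof}
Let $P$ be a row head of $D$, and let $N-Q$ be a column head of $D^*$. Then $Q$ is the top cell of a column of $D$, and $\langle m_Pm_{N-Q}\rangle=\res m_{P-Q}$. If $\row(P)\le\row(Q)$, then $P\le Q$. Otherwise $P$ is strictly above $Q$, and hence also strictly to the right of $Q$, so $|P-Q|\ge2$. In both cases \eqref{eq:res} applies. Thus $A_D\perp B_{D^*}$, and the second relation follows by exchanging $D$ and $D^*$. Therefore
\[
\langle(\Pi_D\phi)\,\psi\rangle=\langle(\Pi_D\phi)(\Pi_{D^*}\psi)\rangle=\langle\phi\,(\Pi_{D^*}\psi)\rangle .\qedhere
\]
\end{proof}

\subsection{The quadratic truncation}\label{sub:quad}
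For a power series $H$ with constant term $1$, let $g_D(H)$ be the value of $g_D$ at $h_i=[t^i]H$.

\begin{proposition}\label{prop:quad}
Let $D$ be connected of type $(p,q)$.
\begin{enumerate}
\item The constant term of $g_D$ is zero, and its linear term is
\[
(-1)^q\sum_{j=0}^q(-1)^j\binom qj h_{p+q+1-j}.
\]
\item For $\phi\in V$ we have $g_D(1+\varepsilon\phi)\equiv\frac12(-1)^{q+1}\varepsilon^2\langle\phi\,\Sigma_D\phi\rangle \pmod{\varepsilon^3}$.
\item A skew shape $E$ satisfies $g_E^{(2)}=g_D^{(2)}$ if and only if $E$ is connected of type $(p,q)$ and $\Sigma_E=\Sigma_D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S_v=(l_D(v),v)$ and $T_v=(r_D(v),v)$ be the first and last cells of row $v$. In \eqref{eq:jt} put $i=q+1-v$ and $j=q+1-w$, so that $\lambda_i=r_D(v)+1$ and $\mu_j=l_D(w)$. The formula becomes
\[
g_D(H)=\det[M_{vw}]_{0\le v,w\le q},\qquad
M_{vw}=\res(H\,m_{S_w-T_v})=\langle H\,m_{N-T_v}\,m_{S_w}\rangle .
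\]
Here $S_0=N-T_q=O$. The other cells $S_w$ are the row heads of $D$, and the other cells $N-T_v$ are the row heads of $D^*$.

First take $H=1$. For $w\le v$ we have $S_w\le T_v$, so $M_{vw}=0$. For $w=v+1$ we have $M_{vw}=\res\bigl(z^d/(z-1)\bigr)=1$, where $d=r_D(v)-l_D(v+1)\ge0$. Thus $M$ is strictly upper triangular with ones just above the diagonal. Its only nonzero cofactor is that of $M_{q0}$, and it equals $(-1)^q$. Since $M_{q0}=\langle H\rangle$ for all $H$, this proves (1).

Now let $H=1+\varepsilon\phi$ with $\phi\in V$. By column operations we may replace $m_{S_0}=1$ with $1-\varepsilon\Pi_D\phi$. We have
\[
H\,(1-\varepsilon\Pi_D\phi)=1+\varepsilon(\phi-\Pi_D\phi)-\varepsilon^2\phi\,\Pi_D\phi .
\]
The functions $m_{N-T_v}$ pair to zero with $1$, and by Lemma~\ref{lem:adj} they also pair to zero with $\phi-\Pi_D\phi\in B_D$. So column $0$ now has the entries $-\varepsilon^2\langle m_{N-T_v}\,\phi\,\Pi_D\phi\rangle$. Expansion along this column gives $(-1)^{q+1}\varepsilon^2\langle\phi\,\Pi_D\phi\rangle$ modulo $\varepsilon^3$. By Lemma~\ref{lem:adj}, this is (2).

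Suppose that $g_E^{(2)}=g_D^{(2)}$. By (1) and multiplicativity, only connected shapes have a nonzero linear term. The smallest and largest indices in that term are $p+1$ and $p+q+1$, so $E$ has type $(p,q)$. By (2), the self-adjoint operators $\Sigma_D$ and $\Sigma_E$ have the same quadratic form. Hence they are equal.

For the converse, put $n=p+q+1$. The matrix $M$ depends only on $H$ modulo $t^{n+1}$. Every series without constant term is congruent modulo $t^{n+1}$ to $\phi+ct^n$ with $\phi\in V$. The term $ct^n$ affects only $M_{q0}$, so
\[
g_D(1+\varepsilon\phi+\varepsilon ct^n)=g_D(1+\varepsilon\phi)+(-1)^q\varepsilon c\,\Delta ,
\]
where $\Delta=\det[M_{vw}]_{v<q,\,w>0}$ is evaluated at $H=1+\varepsilon\phi$. Define the self-adjoint operator $\Phi$ on $V$ by $\langle(\Phi\psi)\chi\rangle=\langle\phi\psi\chi\rangle$. By Lemma~\ref{lem:adj}, the entries of this minor are $\langle m_{N-T_v}\,(1+\varepsilon\Pi_D\Phi)m_{S_w}\rangle$. Hence $\Delta$ is the determinant of $1+\varepsilon\Pi_D\Phi$ on $A_D$, and
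\[
\Delta\equiv1+\varepsilon\tr(\Pi_D\Phi)=1+\tfrac12\varepsilon\tr(\Sigma_D\Phi)\pmod{\varepsilon^2}.
\]
Together with (2), this expresses $g_D^{(2)}$ through the type and $\Sigma_D$.
\end{proof}

\subsection{Poles}\label{sub:poles}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
By Proposition~\ref{prop:quad}(3) and \eqref{eq:overlap}, it suffices to prove the last statement. By Proposition~\ref{prop:quad}(2), the given relation implies $\sum_ic_i\Sigma_{D_i}=\sum_jc'_j\Sigma_{E_j}$. So it is enough to show that an operator $\Sigma=\sum_Fc_F\Pi_F$ with positive coefficients determines the function $L=\max_Fl_F$.

Let $F$ be one of these shapes, and let $S_w=(l_F(w),w)$ for $1\le w\le q$. The function $m_{(0,w)}$ lies in $V_{S_w}$. By Lemma~\ref{lem:sum}, it is a combination of the functions of heads $P\le S_w$. The only such head in row $w$ is $S_w$. Comparing the poles of order $w$ at $z=1$, we see that its coefficient is $1$. Hence
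\begin{equation}\label{eq:tri}
\Pi_F\,m_{(0,w)}\in m_{S_w}+\operatorname{span}(m_{S_1},\dots,m_{S_{w-1}}).
\end{equation}

Let $k(w)\ge0$ be the order of the pole of $\Sigma\,m_{(0,w)}$ at $z=0$. By \eqref{eq:tri}, we have $k(w)\le L(w)$. Suppose that $L(w)>L(w-1)$. Then the functions $m_{S_1},\dots,m_{S_{w-1}}$ have poles of order less than $L(w)$ at $z=0$, for every $F$. So the coefficient of $z^{-L(w)}$ in the expansion of $\Sigma\,m_{(0,w)}$ at $z=0$ is
\[
(-1)^w\sum_{F:\ l_F(w)=L(w)}c_F\ne0,
\]
and $k(w)=L(w)$. Since $L$ is weakly increasing and $L(0)=0$, we obtain
\[
L(v)=\max\bigl(k(1),\dots,k(v)\bigr),\qquad 1\le v\le q .\qedhere
\]
\end{proof}

\subsection{Path counts}\label{sub:paths}
Let $\gamma_D(X,Y)$ be the number of paths from $X$ to $Y$ contained in $D^\circ$. For a cell $P$, define
\[
\kappa_P(Q)=
\begin{cases}
\res m_{Q-P},&\text{if }\row(Q)>\row(P),\\
0,&\text{otherwise.}
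\end{cases}
\]
This function does not depend on the shape.

\begin{lemma}\label{lem:green}
For cells $P\ne N$ and $Q\ne O$ of a connected shape $D$, we have
\[
\langle m_{N-P}\,\Pi_Dm_Q\rangle=\kappa_P(Q)+(-1)^{\row(Q)-\row(P)-1}\gamma_D(P^+,Q).
\]
\end{lemma}

\begin{proof}
Fix $P$ and put $\psi(Q)=\langle m_{N-P}\,\Pi_Dm_Q\rangle-\kappa_P(Q)$. We first show that $\psi$ vanishes at the heads.

If $Q$ is a row head, then the first term is $\res m_{Q-P}$. This equals $\kappa_P(Q)$, because $\row(Q)\le\row(P)$ implies $Q\le P$. If $Q$ is a column head, then the first term is zero. So is the second, because $\row(Q)>\row(P)$ forces $Q$ to lie strictly to the right of $P$, and then $|Q-P|\ge2$.

By \eqref{eq:pascal}, the expression $\kappa_P(Q)-\kappa_P(Q-\ee)+\kappa_P(Q-\nn)$ vanishes unless $\row(Q)=\row(P)+1$. In that row it equals $-\res m_{Q-\nn-P}$, which is $-1$ for $Q=P^+$ and $0$ otherwise. Therefore, at every inner cell $Q$,
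\[
\psi(Q)=\psi(Q-\ee)-\psi(Q-\nn)+\delta_{Q,P^+}.
\]
The signed path count in the statement also vanishes at the heads and satisfies this recurrence. The claim follows by induction on $|Q|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Put $(F_1,F_2,F_3,F_4)=(D,D^*,E,E^*)$. Let $R_0,\dots,R_k$ be a path from $P$ to $Q$ in $D\cap D^*$. By Theorem~\ref{thm:overlap}, it lies in all four shapes. For a possibly empty path $\omega$, let $\chi_s(\omega)$ be $1$ if $\omega\subseteq F_s^\circ$ and $0$ otherwise, and put
\[
d(\omega)=\chi_1(\omega)+\chi_2(\omega)-\chi_3(\omega)-\chi_4(\omega).
\]
Note that $d(\varnothing)=0$. Let $W_{ij}=[R_i^+,R_j]$. We call a path in $W_{ij}$ {\it full} if it goes from $R_i^+$ to $R_j$. Since $\Sigma_D=\Sigma_E$, Lemma~\ref{lem:green} gives
\begin{equation}\label{eq:zero}
\sum_{\omega\text{ full in }W_{ij}}d(\omega)=0\qquad\text{for all } i<j.
\end{equation}

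We must show that $d$ vanishes on all paths in $W_{0k}$. Suppose not. Choose $i<j$ with $j-i$ minimal such that $W=W_{ij}$ contains a path with $d\ne0$. Since $W$ is nonempty, we have $j-i\ge2$. Put
\[
\ell=W\setminus W_{i+1,j},\qquad \ell'=W\setminus W_{i,j-1}.
\]
Thus $\ell$ is the left column of $W$ if $R_{i+1}=R_i+\ee$, and the bottom row otherwise. Similarly, $\ell'$ is the right column if $R_j=R_{j-1}+\ee$, and the top row otherwise. We view $\ell$ as a path starting at $R_i^+$, and $\ell'$ as a path ending at $R_j$. By minimality, $d$ vanishes on every path in $W$ that misses $\ell$ or $\ell'$.

\smallskip
\emph{Step 1: some full path has $d\ne0$.}
Each set $F_s^\circ\cap\ell$ is an initial segment of $\ell$. For example, let $\ell$ be a column and $X\in F_s^\circ\cap\ell$. Then $F_s$ contains $X$, $X-\ee$, $R_{i+1}$ and $R_i$. Since its columns are intervals, all cells of $\ell$ below $X$ are inner. The case of a row is the same. The same argument with $R_{j-1}$ and $R_j$ shows that $F_s^\circ\cap\ell'$ is a final segment of $\ell'$. We denote the lengths of these two segments by $a_s$ and $b_s$.

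A path in $W$ with $d\ne0$ meets $\ell$ and $\ell'$, so it starts in $\ell$ and ends in $\ell'$. Extend it along $\ell$ and $\ell'$ to a full path. By the previous paragraph, this does not change any $\chi_s$.

\smallskip
\emph{Step 2: full paths that avoid $\ell\cap\ell'$.}
Write such a path as $\omega=\omega_1\omega_0\omega_2$, where $\omega_1=\omega\cap\ell$ and $\omega_2=\omega\cap\ell'$. Put $\xi_s=\chi_s(\omega_1\omega_0)$ and $\eta_s=\chi_s(\omega_0\omega_2)$, so that $\chi_s(\omega)=\xi_s\eta_s$. By minimality, $\xi_1+\xi_2=\xi_3+\xi_4$ and $\eta_1+\eta_2=\eta_3+\eta_4$. Hence
\[
2d(\omega)=(\xi_1-\xi_2)(\eta_1-\eta_2)-(\xi_3-\xi_4)(\eta_3-\eta_4).
\]
Suppose that $d(\omega)>0$. Then the first product is $1$ and the second is $-1$. The latter means that one of $F_3,F_4$ has $\xi_s=1$ and the other has $\eta_s=1$. So $\chi_3(\omega_0)=\chi_4(\omega_0)=1$. Since $d(\omega_0)=0$, we also have $\chi_1(\omega_0)=\chi_2(\omega_0)=1$. Consequently, $\xi_s=1$ exactly when $a_s\ge|\omega_1|$, and $\eta_s=1$ exactly when $b_s\ge|\omega_2|$. It follows that
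\begin{equation}\label{eq:sign}
(a_1-a_2)(b_1-b_2)>0>(a_3-a_4)(b_3-b_4).
\end{equation}
In the same way, $d(\omega)<0$ implies the reverse inequalities. These inequalities do not involve $\omega$. So $d$ cannot take both signs on such paths.

\smallskip
\emph{Step 3: the remaining full path.}
If $\ell\cap\ell'$ is nonempty, then it is a corner of $W$, and the only full path through it is the hook $\theta=\ell\cup\ell'$. If $\theta\subseteq F_s^\circ$, then both $a_s$ and $b_s$ are as large as possible. Thus \eqref{eq:sign} implies $\chi_3(\theta)=\chi_4(\theta)=0$, and so $d(\theta)\ge0$. Likewise, the reverse inequalities imply $d(\theta)\le0$.

\smallskip
By Steps 2 and 3, all nonzero terms of the sum \eqref{eq:zero} for $W$ have the same sign. By Step 1, there is at least one such term. This is a contradiction.
\end{proof}

\subsection{Connected overlaps}\label{sub:class}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
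Put $I=D\cap D^*$ and fix a path $\Gamma$ in $I$ from $O$ to $N$. Every cell $Y\in[O,N]\setminus\Gamma$ lies to the left or to the right of $\Gamma$ in its row. We put $\iota(Y)=Y+\ee$ in the first case, and $\iota(Y)=Y+\nn$ in the second. This is a bijection onto $[O^+,N]$. Indeed, a cell $(u,v)$ arises from the first case if $\Gamma$ enters column $u$ before it enters row $v$, and from the second case otherwise.

A set $F$ with $\Gamma\subseteq F\subseteq[O,N]$ is a connected skew shape if and only if it has the following closure property: it contains the right and lower neighbors of each of its cells to the left of $\Gamma$, and the left and upper neighbors of each of its cells to the right of $\Gamma$. For such a shape,
\begin{equation}\label{eq:iota}
F^\circ=\iota(F\setminus\Gamma).
\end{equation}
This proves that $D_K$ is unique.

For existence, put $D_K=D\,\triangle\,\iota^{-1}(K)$. Then $I\subseteq D_K\subseteq D\cup D^*$. Let $Y\in D_K\setminus\Gamma$, and let $Y'$ be a neighbor required by the closure property. If $Y'\in I$, then $Y'\in D_K$. Otherwise, the closure properties of $D$ and $D^*$ show that $Y$ and $Y'$ both lie in one of these two shapes, and that neither lies in the other. Then $\iota(Y)$ and $\iota(Y')$ are adjacent exclusive cells, so $K$ contains both or neither. Hence $Y'\in D_K$, and $D_K$ is a connected shape.

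Since $K^\dagger=K$, we have $(D_K^*)^\circ=(D^*)^\circ\,\triangle\,K$. So $D$ and $D_K$ have the same exclusive cells and the same overlap. By \eqref{eq:iota}, we get $D_K\cup D_K^*=D\cup D^*$. Taking for $K$ the empty set, or the set of all exclusive cells, gives $D$ and $D^*$.

We now show that $g^{(2)}_{D_K}=g_D^{(2)}$. Let $\omega$ be a path in $D^\circ\cup(D^*)^\circ$. Consecutive exclusive cells of $\omega$ are linked, so $K$ contains either all of its exclusive cells or none. Hence $\mult_{D_K}(\omega)=\mult_D(\omega)$. For every other path both multiplicities are zero. By Lemma~\ref{lem:green},
\[
\langle m_{N-P}\,\Sigma_{D_K}m_Q\rangle=\langle m_{N-P}\,\Sigma_Dm_Q\rangle
\qquad\text{for } P\in\Gamma\setminus\{N\},\ Q\in\Gamma\setminus\{O\}.
\]
Both families of functions are bases of $V$. So $\Sigma_{D_K}=\Sigma_D$, and Proposition~\ref{prop:quad}(3) applies.

Conversely, let $g_E^{(2)}=g_D^{(2)}$. By Theorems~\ref{thm:overlap} and~\ref{thm:paths}, we have $E\supseteq I$ and $\mult_E=\mult_D$. Put $K=D^\circ\,\triangle\,E^\circ$. The multiplicities of single cells show that $K$ consists of exclusive cells, and that $K=(D^*)^\circ\,\triangle\,(E^*)^\circ=K^\dagger$. Let $\omega$ link the exclusive cells $X$ and $Y$. Then $\mult_D(\omega)=1$ if $X$ and $Y$ lie in the same one of $D^\circ$ and $(D^*)^\circ$, and $\mult_D(\omega)=0$ otherwise. The same holds for $E$. Hence $K$ contains both of $X,Y$ or neither. Thus $K$ is a union of classes, and $E=D_K$.
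\end{proof}

\section{Some special cases}\label{sec:special}

\subsection{Thick overlaps}

\begin{corollary}[Reconstruction of thick shapes]
Let $D$ be connected of type $N$, and suppose that $D^\circ\cap(D^*)^\circ$ contains a path from $O^+$ to $N$. Then $g_D^{(2)}$ determines $D$ up to rotation.
\end{corollary}

\begin{proof}
The overlap is connected, and $J=D^\circ\cap(D^*)^\circ$ is a connected shape that meets all rows and columns of $[O^+,N]$. The map $\dagger$ exchanges the exclusive cells to the left of $J$ with those to the right of $J$. By Theorem~\ref{thm:class}, it suffices to show that those to the left lie in one class.

Start from such a cell and move right or down through exclusive cells. We reach an exclusive cell whose right and lower neighbors both lie in $J$. Two distinct cells with this property can be named $X,Y$ so that $X^+\le Y$. Then $X+\ee\le Y-\nn$. Comparable cells of a connected shape are joined by a path in that shape, so $X$ and $Y$ are linked.
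\end{proof}

\subsection{Ribbon compositions}
A {\it ribbon} is a shape $\alpha$ whose cells form a path $\alpha_0=O,\alpha_1,\dots,\alpha_{k-1}$. For a connected shape $E$ of type $M$, the {\it composition} of \cite{btw,rsw} is
\[
\alpha\circ E=\bigcup_{j=0}^{k-1}(E+jM+\alpha_j).
\]
It is associative, and $(\alpha\circ E)^*=\alpha^*\circ E^*$. We use two known results.
\begin{itemize}
\item The function $s_{\alpha\circ E}$ is the image of $s_\alpha$ under the ring homomorphism $h_r\mapsto s_{(r)\circ E}$, where $(r)$ is a row of $r$ cells \cite[\textsection\,7]{rsw}. In particular, $s_\alpha=s_\beta$ implies $s_{\alpha\circ E}=s_{\beta\circ E}$.
\item Two ribbons satisfy $s_\alpha=s_\beta$ if and only if $\alpha=\rho_1\circ\dots\circ\rho_r$ and $\beta=\rho'_1\circ\dots\circ\rho'_r$ for some ribbons with $\rho'_i\in\{\rho_i,\rho_i^*\}$ \cite[Theorem 4.1]{btw}.
\end{itemize}
We show that only the trivial equalities of this form lift to $K$-theory. When $E$ is a single cell, this is the ribbon theorem of \cite{alwaise}. The final reduction in our proof, through the factorization of \cite{btw}, follows the idea of that paper.

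\begin{corollary}[Ribbon compositions do not lift]
Let $\alpha,\beta$ be ribbons and let $E$ be a connected shape. Then $g_{\alpha\circ E}=g_{\beta\circ E}$ if and only if either $\beta=\alpha$, or $\beta=\alpha^*$ and $E=E^*$.
\end{corollary}

\begin{proof}
Sufficiency follows from rotation invariance. Suppose that $g_{\alpha\circ E}=g_{\beta\circ E}$ and $\alpha\ne\beta$.

By the Jacobi--Trudi formula, the largest index of an $h_i$ occurring in the Schur function of a connected shape of type $N$ is $|N|+1$. So the functions $s_{(r)\circ E}$ are algebraically independent, and $s_{\alpha\circ E}=s_{\beta\circ E}$ gives $s_\alpha=s_\beta$.

Let $a_j,a_j^*,b_j,b_j^*$ be the rows of the cells with index $j$ in $\alpha,\alpha^*,\beta,\beta^*$. The ribbons $\alpha,\beta$ have the same size $k$ and the same number of rows. Up to a sign that depends only on the number of rows, the terms of $s_\alpha$ with two factors are $\sum_{j=1}^{k-1}(a_j-a_{j-1})h_jh_{k-j}$ \cite[Proposition 2.1]{btw}. Step $j$ of $\alpha^*$ is step $k-j$ of $\alpha$. Comparing these terms and summing over the steps, we get
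\begin{equation}\label{eq:sym}
a_j+a_j^*=b_j+b_j^*\qquad\text{for all } j.
\end{equation}

We claim that $E=E^*$. For a connected shape $F$, let $\tau_F(d)$ be the highest row containing a cell $P\in F$ with $|P|\le d$. This is the largest $v$ with $l_F(v)+v\le d$. So by Theorem~\ref{thm:overlap}, the polynomial $g_F$ determines $\min(\tau_F,\tau_{F^*})$. For $0\le d\le|M|$ we have
\[
\tau_{\alpha\circ E}\bigl(j(|M|+1)+d\bigr)=j\row(M)+a_j+\tau_E(d).
\]
After exchanging $\alpha$ and $\beta$ if necessary, choose $j$ with $e=b_j-a_j>0$. Put $\xi=a_j+\tau_E(d)$ and $\eta=a_j^*+\tau_{E^*}(d)$. By \eqref{eq:sym}, we obtain $\min(\xi,\eta)=\min(\xi+e,\eta-e)$, which forces $\eta=\xi+e$. Hence $\tau_E(d)-\tau_{E^*}(d)$ does not depend on $d$. It is zero for $d=0$. Thus $l_E=l_{E^*}$, and so $E=E^*$.

Finally, take factorizations of $\alpha$ and $\beta$ as above, and let $i$ be the largest index with $\rho_i\ne\rho_i^*$. Since $E=E^*$, replacing $\beta$ by $\beta^*$ only rotates $\beta\circ E$. Make this replacement, if necessary, so that $\rho'_i=\rho_i$. The shape $F=\rho_i\circ\dots\circ\rho_r\circ E$ satisfies $F\ne F^*$, and our two shapes have the form $\tilde\alpha\circ F$ and $\tilde\beta\circ F$ for ribbons $\tilde\alpha,\tilde\beta$. The claim, applied to $F$, shows that $\tilde\alpha=\tilde\beta$. So the original $\beta$ is $\alpha^*$.
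\end{proof}

\subsection{Products of Schubert classes}
Consider partitions $\mu$ in the rectangle with $q+1$ rows and $p+1$ columns. Let $\mu^\vee$ be the rotated complement of $\mu$. Let $\mathcal O^\mu$ be the class of the structure sheaf of the corresponding Schubert variety in the $K$-theory of $\mathrm{Gr}(q+1,p+q+2)$, and write $\mathcal O^\mu\mathcal O^\nu=\sum_\lambda c^\lambda_{\mu\nu}\mathcal O^\lambda$.

The $c^\lambda_{\mu\nu}$ are structure constants of the stable Grothendieck polynomials \cite{buch}, and the $g_\lambda$ form the dual basis \cite{lp}. Hence $g_{\lambda/\mu}=\sum_\nu c^\lambda_{\mu\nu}g_\nu$. By the duality in \cite[\textsection\,8]{buch}, we also have
\[
c^{\pi^\vee}_{\mu\nu}=\chi\bigl(\mathcal O^\mu\mathcal O^\nu\mathcal O^\pi(1-\mathcal O^{(1)})\bigr),
\]
where $\chi$ is the Euler characteristic. This expression is symmetric in $\mu,\nu,\pi$. Therefore $g_{\nu^\vee/\mu}=\sum_\pi c^{\pi^\vee}_{\mu\nu}g_\pi$ is determined by the product $\mathcal O^\mu\mathcal O^\nu$.

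Rajan \cite{rajan} proved that a tensor product of irreducible representations of a simple Lie algebra determines its nontrivial factors. In a fixed Grassmannian, products are truncated to the rectangle and uniqueness fails. The following part of it survives in $K$-theory. Unions and intersections refer to Young diagrams.

\begin{corollary}[Union and intersection of the factors]
Suppose that $\nu^\vee/\mu$ is a connected shape meeting all rows and columns of the rectangle, and that $\mathcal O^\mu\mathcal O^\nu=\mathcal O^{\tilde\mu}\mathcal O^{\tilde\nu}$. Then $\mu\cup\nu=\tilde\mu\cup\tilde\nu$. If, in addition, $\pi=\mu\cup\nu$ satisfies $\pi\subseteq\pi^\vee$ and $\pi^\vee/\pi$ is connected, then $\mu\cap\nu=\tilde\mu\cap\tilde\nu$.
\end{corollary}

\begin{proof}
The product is nonzero, so $\tilde\mu\subseteq\tilde\nu^\vee$. The shapes $D=\nu^\vee/\mu$ and $E=\tilde\nu^\vee/\tilde\mu$ satisfy $g_D=g_E$. We have $D^*=\mu^\vee/\nu$, so the values of $L_D$ are the parts of $\mu\cup\nu$. The first claim follows from Theorem~\ref{thm:overlap}. Under the additional assumption, $D\cap D^*=\pi^\vee/\pi$ is connected. The rows of $D\cup D^*$ begin immediately after those of $\mu\cap\nu$, so the second claim follows from Theorem~\ref{thm:class}.
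\end{proof}

By Example~\ref{ex:schur}, the first claim is false in cohomology.

\section{Concluding remarks and some open questions}\label{sec:concl}

\subsection{Connected overlaps}
When $D\cap D^*$ is connected, Theorem~\ref{thm:class} reduces the equation $g_E=g_D$ to the $2^{c(D)}$ explicit candidates $D_K$. It also shows that the quadratic terms cannot separate them. Do the higher terms always leave only $D$ and $D^*$? We have proved this only for $c(D)\le1$.

\subsection{Disconnected overlaps}
For a disconnected overlap, Theorem~\ref{thm:overlap} recovers the inner boundaries of the pair $D,D^*$. Theorem~\ref{thm:paths} reaches the outer boundaries only within the rectangles spanned by the components of the overlap. The equality in Example~\ref{ex:stair} changes the shape outside these rectangles. It remains to describe all such changes that preserve $g_D$.

\subsection{Schur functions}
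Our method relies on the linear term of $g_D$, which is absent from $s_D$ unless $D$ is a ribbon. It therefore gives no new information on the conjecture of \cite{mw}.

\end{document}
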